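\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\done}{\hfill$\Box$}
\title{On Permanent Oscillations in Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that in every dimension $d\ge1$ there are isotropic, deterministic
two-state cellular automata whose magnetization, starting from independent
random spins, oscillates quasiperiodically for ever and without any drift of
the phase. We also find how the winding number can depend on the initial
magnetization. It must be H\"older continuous with exponent $2/d$, and every
efficiently computable function with a larger exponent occurs. In one
dimension it is therefore constant. In two dimensions it can vary, but only
with an analytic waveform, and from three dimensions on this restriction
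disappears. These oscillations are perfectly predictable, yet uncoupled
subsystems cannot produce them.
\end{abstract}

Whether local rules can keep a spatial average in permanent motion is an old
problem in the theory of extended systems. General arguments speak against it
\cite{bennett}, but simulations of certain isotropic cellular automata (CA)
show a quasiperiodic magnetization \cite{cm,h}. Hemmingsson and Herrmann
\cite{hh} observed for the three-dimensional `rule 33' that the phase is
reproducible from one random start to the next, and they fitted the motion by
a polynomial map in a few variables. They inferred that the initial
magnetization and correlations fix the whole time sequence, and that the
system consists of almost uncoupled oscillators. A later theory describes the
phase by the Kardar--Parisi--Zhang equation, which permits such oscillations
only for $d>2$ \cite{gmsb}, and it has numerical support \cite{cgt}. None of
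this work proves that the oscillation is more than a transient.

The closest rigorous results known to us are of two kinds. Jahnel and K\"ulske
\cite{jk} constructed a quasiperiodic orbit for a probabilistic automaton in
$d=3$. Their rule has many states and infinite range, and the orbit starts from
an ordered Gibbs state. Hellouin de Menibus and Sablik \cite{hs}, and Delacourt
and Hellouin de Menibus \cite{dh}, characterized large classes of sets of limit
measures of deterministic CA with random initial data. In \cite{hs} the limit
set may depend on the initial density, and auxiliary states can sometimes be
removed. These theorems prescribe the accumulation points of the evolution. They
do not prescribe a frequency or a phase, and they do not give isotropic rules.
Here we prescribe the magnetization at every large time. We begin by fixing the
setting.

A two-state CA of range $r$ updates all spins $\sigma_x\in\{0,1\}$, $x\in\Z^d$,
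simultaneously by one function of the spins within distance $r$. Distances are
taken in the maximum norm. The CA is \emph{isotropic} if it commutes with the
group $G$ of all permutations and reflections of the coordinates. Initially the
spins are independent, and equal to 1 with probability $p=1-q$. The
magnetization $m_t(p)$ is the probability that $\sigma_0(t)=1$. Spins more than
$2rt$ apart are independent at time $t$, so the average over a cube of side $L$
has mean $m_t(p)$ and variance at most $((4rt+1)/L)^d$. The predictability seen
in \cite{hh} thus holds for every rule at fixed $t$. The real issue is the limit
$t\to\infty$.

Which oscillations can last for ever, and how can they depend on $p$? Call a
function on $[0,1]$ \emph{efficiently computable} if its value at a number with
$k$ binary digits can be found to within $2^{-k}$ in time polynomial in $k$.

{\bf Theorem 1.} {\it Let $f$ be a $C^1$ function of period $1$, let $w$ be a
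real function on $[0,1]$, and let $f'$ and $w$ be efficiently computable.

{\rm(a)} Let $d\ge1$, and let $w$ be constant or H\"older continuous with an
exponent $\gamma>2/d$. Then there are an isotropic, deterministic two-state CA
on $\Z^d$ and continuous functions $a(p)$ and $b(p)>0$ such that
\begin{equation}\label{main}
m_t(p)=a(p)+b(p)\,f\bigl(t\,w(p)\bigr)+o(1)\qquad(t\to\infty),
\end{equation}
uniformly on every compact interval $I\subset(0,1)$.

{\rm(b)} Let $d=2$, let $w$ be $C^1$ with $w'$ efficiently computable, and let
$f$ be a trigonometric polynomial with rational coefficients. Then for each
compact interval $I\subset(0,1)$ there is such a CA for which (\ref{main}) holds
uniformly on $I$.}

{\bf Theorem 2.} {\it Suppose that some CA on $\Z^d$ has
$m_t(p)=f_p(t\,w(p))+o(1)$ uniformly on a compact interval $I\subset(0,1)$. Here
$w$ is continuous, $f_p(\theta)$ is jointly continuous, and every $f_p$ is
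non-constant with period $1$.

{\rm(a)} Then $|w(p)-w(p')|\le C|p-p'|^{2/d}$ on $I$. In particular $w$ is
constant if $d=1$.

{\rm(b)} If $d=2$ and $w$ has a non-zero derivative at an interior point $p$,
then $f_p$ is an entire function.}

For example, take $f(\theta)=\cos2\pi\theta$. The constant winding number
$w=(\sqrt5-1)/2$ occurs in every dimension. The return map $(m_t,m_{t+1})$ then
converges to an ellipse and fills it densely, for all $0<p<1$. The winding number
$w(p)=p$ occurs if and only if $d\ge2$. With a non-analytic $f$ as in Theorem 1,
it occurs if and only if $d\ge3$. For $d\ge3$ and rational $\gamma\in(0,1]$, the
function $w(p)=|p-\frac12|^\gamma$ occurs if $\gamma>2/d$ and does not if
$\gamma<2/d$. So the exponent $2/d$ is sharp.

Why does the dimension limit the dependence on $p$? The reason is that
$\sigma_0(t)$ depends on only $V=(2rt+1)^d$ initial spins. We use the standard
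orthonormal system $\chi_A=\prod_{x\in A}(\sigma_x(0)-p)/\sqrt{pq}$, where $A$
runs over the sets of these spins \cite{od}. Expanding the likelihood ratio gives
\[
m_t(p+u)=\sum_A(u/\sqrt{pq})^{|A|}\,\E[\sigma_0(t)\chi_A].
\]
There are at most $V^j/j!$ sets of size $j$. The inequalities of Cauchy--Schwarz
and Bessel therefore yield
\begin{equation}\label{deriv}
|m_t^{(j)}(p)|\le\sqrt{j!}\;(V/pq)^{j/2}.
\end{equation}

{\it Proof of Theorem 2.} (a) Choose $\epsilon>0$ such that
$\max f_p-\min f_p\ge5\epsilon$ on $I$. Let $\Delta=|w(p)-w(p')|>0$ and
$t=\lceil1/\Delta\rceil$. If $p$ and $p'$ are close enough, then $t\le2/\Delta$,
the error $o(1)$ is at most $\epsilon$, and the waveform changes by at most
$\epsilon$ between $p$ and $p'$. Between these points $tw$ sweeps a full period,
so $m_t$ takes two values which differ by at least $\epsilon$. By (\ref{deriv})
with $j=1$ we get $\epsilon\le C'\Delta^{-d/2}|p-p'|$, which is the claim.

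(b) By (\ref{deriv}), the $j$th derivative of $u\mapsto m_t(p+u/t)$ is bounded by
$\sqrt{j!}\,K^j$ while $p+u/t\in I$, with $K$ independent of $j$ and $t$. Take a
sequence of times along which $tw(p)\to\theta$ modulo 1. These functions then
converge locally uniformly to $f_p(\theta+w'(p)u)$. By the Arzel\`a--Ascoli
theorem the limit obeys the same bounds, so it is entire. \done

How can an automaton come close to this limit? The proof of Theorem 1 has three
steps. We first solve the problem with many states and a clean initial
configuration. We then allow arbitrary initial debris. Finally we encode
everything isotropically in two states. The use of seeds and of merging
computation zones is borrowed from \cite{dpst,bdpst,hs}. We may assume that $f$
has mean zero.

A \emph{row} is a line of $\Z^d$ parallel to $\be_1$. Let $N$ be a large integer.
Suppose that each row carries a chain of \emph{nodes}, with consecutive nodes at
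least $N$ and less than $2N$ apart. Along a chain we count distances in nodes.
Some nodes are \emph{seeds}, and each seed holds two bits $\xi$ and $\eta$. The
nodes, the seeds and the bits $\xi$ form the \emph{arrangement}, which is fixed
for the moment. The bits $\eta$ are independent and equal 1 with probability $p$.

A \emph{program} is a nearest-neighbour automaton on the chains, with a blank
state which persists when both neighbours are blank. In a \emph{clean start} all
nodes except the seeds are blank. Rows communicate through four-valued
\emph{registers} $z_2,\dots,z_d$ at each node, which the program can read and
write. When it is not being written, $z_j$ at $x$ copies $z_j$ from the last node
at or to the left of $x+\be_j$ in the row of that site. Certain program states
are called \emph{lit}.

Let $c$ be a constant to be fixed below, and in case (b) put
$n=\lfloor2^{k-N^3}\rfloor$. An arrangement is \emph{$k$-good} if the following
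conditions hold in the cube $|x|\le4^k$.
\begin{itemize}
\item[(G1)] Any $k^2$ consecutive sites of a row include a seed with $\xi=1$.
\item[(G2)] No chain contains an arithmetic progression of $k^2$ seeds with
$\xi=1$ whose difference is at most $k^c$.
\item[(G3)] In case (b), any $2^{k-3}$ consecutive sites of a row include at
least $n$ seeds.
\end{itemize}

{\bf Lemma 1.} {\it There are a program, with a number of states bounded by a
power of $N$, and a number $\kappa>0$ with the following property. Take a clean
start on a $k$-good arrangement in which the origin is a node. For
$2^{k+1}\le t<2^{k+2}$, the origin is lit at time $t$ with probability
\begin{equation}\label{lit}
\tfrac14+\kappa f(t\,w(p))+o(1)\qquad(k\to\infty),
\end{equation}
uniformly in $t$, in $p\in I$ and in the arrangement. This remains true if the
registers take arbitrary values before time $2^{k-1}$, and at all times outside
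the cube $|x|\le4^k/2$.}

{\it Proof.} One track of the program shifts the bits $\eta$ along the chain at
unit speed for ever. The other tracks carry successive generations of machines.
Number the nodes of a chain consecutively, let $L_1$ be the set of seeds with
$\xi=1$, and put
\begin{equation}\label{thin}
L_{s+1}=\{i\in L_s:\ i+s\notin L_s\}.
\end{equation}
By induction the points of $L_s$ are at least $s$ apart. The \emph{leaders} of
generation $k$ are the points of $L_s$ with $s=k^c$. A \emph{machine} consists of
a leader and the nodes after it that precede the next leader, cut off at
$k^{2c+3}$ nodes.

If $i\in L_s$, the last term of the longest progression $i,i+s,\dots$ in $L_s$
belongs to $L_{s+1}$. By (G1) and (G2), the gaps between leaders of generation
$k$ are therefore at most $k^2+k^{2c+2}$ in the cube $|x|\le4^k/2$. Every node
there belongs to a machine. For large $k$ this cube contains all nodes that will
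matter below.

A machine has three standard abilities. It can run a Turing machine on its nodes.
It can keep binary counters which are incremented, decremented and tested for
zero in real time \cite{fmr}; these serve as clocks and count symbols arriving at
the leader. Finally, a signal given at one end of a segment of $D$ nodes can make
all of them fire together $2D-2$ steps later \cite{waksman}. A machine which knows
its length and the time can thus make all its nodes act at a prescribed instant.

Generation $k$ lives on track $k\bmod4$. It starts at time $2^{k-1}$ from the
marked leaders, each followed by the digits of $k$. It prepares its successor
until time $2^k$, estimates $p$ until time $2^{k+1}$, displays the oscillation
until time $2^{k+2}$, and then erases itself. Each numerical subroutine gets a
fixed allowance of time and space, polynomial in $k$, and returns 0 if it fails.
Estimates of $p$ are clipped to $[0,1]$. The timetable is thus the same for all
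machines of a generation, whatever they read. We fix $c$ so that the allowances
fit into $k^c$ nodes and suffice for large $k$. We then fix $k_0$ so that the
timetable below fits for $k\ge k_0$. Generation $k_0$ depends only on the initial
data within a bounded distance, and finitely many extra states set it up.

In its first period a machine measures its length and carries out (\ref{thin}) in
synchronous rounds $s=k^c,\dots,(k+1)^c-1$. We may assume $s<2k^c$, so that $i+s$
can lie in $L_s$ only if it is the next leader. In round $s$, a machine of length
exactly $s$ inspects that leader, and withdraws at the end of the round if that
leader had not withdrawn earlier. The machines which never withdraw launch
generation $k+1$ at their leaders. They pass on nothing except the number $k+1$.
Hence earlier values of the registers have no effect on generation $k$.

In the second period, put $\tau=\lfloor2^k/k^2\rfloor$. For $\tau$ steps each
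machine counts the number $M$ of bits $\eta$ passing its leader, and the number
$S$ of ones among them. Suppose next that all machines write a symbol into $z_j$
at all their nodes at the same instant. Then $i$ steps later a leader reads the
symbol of one machine in the row displaced by $i\be_j$, and the arrangement alone
decides which one. With one such \emph{exchange} for each binary digit, every
machine can replace $(S,M)$ by the sum of the pairs of $\tau$ machines, one in
each of the rows displaced by $\be_j,\dots,\tau\be_j$. This is done for
$j=2,\dots,d$ in turn, and takes $O(k\tau)=o(2^k)$ steps.

The final sums contain one sample from each of $\tau^{d-1}$ different rows. So $S$
is binomial with parameters $M$ and $p$, and (G1) gives
$M\ge\tau^{d-1}\lfloor\tau/k^2\rfloor$. By Chebyshev's inequality, the estimate
$\tilde p=S/M$ satisfies
\begin{equation}\label{pilot}
|\tilde p-p|\le k^{d+2}\,2^{-dk/2}
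\end{equation}
with probability $1-o(1)$.

A machine also needs $O(k)$ fair coins. After all its sampling it takes the next
$k^2$ bits $\eta$ in pairs, and keeps the first bit of each unequal pair, as in
von Neumann's procedure. This fails to give enough coins with probability at most
$\exp(-c'k^2)$, where $c'>0$. Only $2^{O(k)}$ machines matter, so at a cost $o(1)$
we may treat the coins as fair and independent of the samples.

In the third period the nodes must oscillate in phase, although they receive
signals from the leader with different delays. We let a moving pattern slide over
a fixed one. Let $\alpha$ be a frequency with $2k$ binary digits, and let $g$ be a
waveform of mean zero with $\kappa|g'|\le\frac12$. The machine draws independent
uniform numbers $\Phi,Y,Y'\in[0,1)$ with $2k$ digits. Let $\theta_s$ be the
fractional part of $\alpha s+\Phi$, and put
\begin{equation}\label{AB}
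A(i)={\bf1}\bigl[Y<\tfrac12-\kappa g'(\alpha i-\Phi)\bigr],\qquad
B(s)={\bf1}[Y'<\theta_s].
\end{equation}
The bit $A(i)$ is written in advance at distance $i$ from the leader. At each time
$s$ the leader puts $B(s)$ on a track which moves to the right at unit speed,
beginning $k^{2c+3}$ steps before the display. During the display, node $i$ is lit
at time $t$ if $A(i)=B(t-i)=1$.

The bits $B(s)$ can be produced in real time. Node $j$, for $1\le j\le2k$, stores
the $j$th digits of $\alpha$ and $Y'$. At time $s$ it also holds three items: the
$j$th digit of $\theta_{s+j}$, the carry out of that digit in the addition
$\theta_{s+j-1}+\alpha$, and the result of comparing the digits $j,\dots,2k$ of
$\theta_{s+j}$ with those of $Y'$. All three are determined by nodes $j$ and $j+1$
at time $s-1$. Node 1 thus holds $B(s)$ at time $s-1$. The Turing machine computes
the starting values.

Now $u=\theta_{t-i}$ is uniformly distributed, and $\alpha i-\Phi=\alpha t-u$
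modulo 1. Given $\alpha$ and $g$, and up to rounding errors $o(1)$, node $i$ is
therefore lit with probability
\begin{equation}\label{moire}
\int_0^1u\,\bigl(\tfrac12-\kappa g'(\alpha t-u)\bigr)\,du
=\tfrac14+\kappa\,g(\alpha t).
\end{equation}
The delay $i$ has dropped out. In case (a) we take $g=f$, a small rational
$\kappa$, and $\alpha=w(\tilde p)$ rounded modulo 1. By (\ref{pilot}),
\[
t\,|w(\tilde p)-w(p)|\le C\,k^{\gamma(d+2)}\,2^{k(1-\gamma d/2)}\to0
\]
with probability $1-o(1)$. This gives (\ref{lit}).

In case (b) we cannot afford to lose powers of $k$, so a whole sample must be sent
in a single exchange. Write $e(x)=\exp(2\pi\ii x)$. After finding $\tilde p$, each
machine forms the mean $X$ of the first $n$ bits $\eta$ which pass during a further
$2^{k-3}$ steps. There are enough of them by (G3). It then draws
$U\in\{1,\ii,-1,-\ii\}$, choosing $\zeta$ with probability
$\frac14\bigl(1+{\rm Re}\,[\bar\zeta\,e(\sqrt nX)]\bigr)$. Rounding these
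probabilities to $2k$ digits changes the joint law of $n$ draws by $O(2^{-k})$. We
have $\E[U|X]=\frac12e(\sqrt nX)$ and $\E U^2=0$. The cumulant expansion of the
binomial distribution gives
\[
\E U=\tfrac12\,e(\sqrt n\,p)\exp\Bigl(-2\pi^2pq+\frac{2\pi\ii\mu}{\sqrt n}
+O(1/n)\Bigr),\qquad \mu=-\tfrac23\pi^2pq(q-p).
\]
One exchange gives each machine the mean $U_*$ of $n$ independent copies of $U$.
Let $\hat p$ be the solution of $e(\sqrt n\,\hat p)=U_*/|U_*|$ nearest to
$\tilde p$.

Since $|U|=1$ and $\E U^2=0$, the bounded variable ${\rm Im}(U/\E U)$ has mean 0
and variance $1/(2|\E U|^2)$. By the central limit theorem,
$\sqrt n\arg(U_*/\E U)$ is asymptotically normal with this variance. So one
solution lies at a distance of order $1/n$ from $p$. The solutions are $n^{-1/2}$
apart, and by (\ref{pilot}) this one is chosen with probability $1-o(1)$. Hence
$n(\hat p-p)$ is asymptotically normal, uniformly on $I$, with mean $\mu$ and
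variance $v=\exp(4\pi^2pq)/(2\pi^2)$. As $t/n$ is bounded, we obtain for each
integer $j$
\begin{equation}\label{damp}
\E\,e\bigl(jtw(\hat p)\bigr)=C_j(p,t/n)\,e\bigl(jtw(p)\bigr)+o(1),
\end{equation}
where
\[
C_j(p,\lambda)=\exp\bigl(2\pi\ii j\lambda w'(p)\mu
-2\pi^2j^2\lambda^2w'(p)^2v\bigr).
\]

This damping can be undone. Write $f(\theta)=\sum_jf_je(j\theta)$, and cut the
display into $k$ nearly equal pieces. In the piece beginning at $t'$ the machine
uses $\alpha=w(\hat p)$, rounded modulo 1, and the real waveform
\[
g(\theta)=\sum_jf_j\,e(j\theta)/C_j(\hat p,t'/n).
\]
It prepares each new pattern $A$ on a spare track and switches to it by firing.
Since $t/n\le2^{N^3+3}$, we have $\kappa|g'|\le\frac12$ for
$\kappa=2^{-K4^{N^3}}$, where the integer $K$ depends only on $f$ and $w$. Also
$|t-t'|/n\to0$, and $\hat p\to p$ in probability. Equations (\ref{moire}) and
(\ref{damp}) now give (\ref{lit}).

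Finally, $N$ enters the program only as an integer constant in the subroutines
of case (b). This costs $O(N)$ states of the Turing machine and affects neither
$c$ nor $k_0$. The number of states is thus at most a power of $N$. \done

What if the start is not clean? A random configuration contains every finite
pattern, including machines with wrong clocks. We remove them by the principle of
\cite{dpst,bdpst}: each seed sends out signals of two speeds, their separation
measures age, and the younger pair wins a conflict. We need an exact statement, so
we give our own collision rules and a proof.

{\bf Lemma 2.} {\it Every program can be extended to an automaton of range at most
$20$ on the chains, with a bounded factor more states and a quiescent empty state,
as follows. It has seed states, labelled by $(\xi,\eta)$, which it never produces.
Start it from any configuration with infinitely many seeds in both directions. Then
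at time $t$, every node within distance $2t$ of a seed has the program state that a
clean start would give with the same register values.}

{\it Proof.} We add particles which move in continuous time. There are
\emph{fronts} of speed 3, \emph{sweepers} of speed 2 and \emph{bullets} of speed
12, each moving left or right, and \emph{marks} at rest. A sweeper is armed or
unarmed. A seed holds a front and an armed sweeper of each direction, and no other
particle. No other state holds a front and a sweeper of the same direction. When
particles meet at a positive time, these rules are applied in order.
\begin{enumerate}
\item A front destroys a sweeper of its own direction.
\item A sweeper absorbs a bullet of its own direction. A bullet destroys a front
of its own direction and flies on.
\item A mark met by a front or a sweeper is removed. Each such front fires a bullet
forwards. Each such sweeper fires a bullet backwards and becomes armed.
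\item A front disarms a sweeper of the opposite direction.
\item Two opposite fronts pass each other and leave a mark. Of two opposite
sweepers, each is destroyed unless it is armed and the other is not.
\end{enumerate}
Identical particles merge. At integer times, fronts and sweepers lie in $\Z$, and
marks and bullets in $\frac12\Z$. The rules preserve this, so one unit of time is a
step of a finite-state automaton. In the step from $t$ to $t+1$ we first blank the
program state of each node visited by a sweeper during $(t,t+1]$. We then apply the
program, and blank again the nodes visited at time $t+1$.

Let $T$ be the first positive time at which a front or a sweeper reaches the
position of any seed. Such times are multiples of $1/6$, so $T$ is well defined if
there is one. We follow the evolution before $T$ and show that $T=\infty$. Let 0
and $D$ be consecutive seeds, and let $F$ and $S$ be the right-moving front and
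sweeper of the seed 0. Only bullets enter $(0,D)$ from outside. Suppose that $F$,
$S$ and their mirror images from $D$ have survived until the instant considered,
which is at most $D/4$. Behind $F$ there is then no right-moving front or sweeper
except $S$. Since $F$ removes the marks it meets, every mark behind it was made by
$F$ and a left-moving front. If that front started at $y$, the mark was made at
position $y/2$ and time $y/6$. Consider a left-moving sweeper $S'$ started at
$x\in(0,D]$.

(i) As long as $S'$ survives, it is disarmed by $F$ at $3x/5$ and then meets no
mark before it reaches $S$ at $x/2$. If $x<D$, it meets none at $x/2$ either.
Indeed, a front which made a mark at $y/2\in[x/2,3x/5)$ started at $y\ge x$ and
arrived there before $S'$. If $y>x$ it has destroyed $S'$, and $y=x$ is possible
only at a seed.

(ii) If $x<D$ and rule 5 is applied to $S$ and $S'$, then $S$ is armed. Indeed, all
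left-moving fronts met by $S$ so far started to the left of $x$, since any other
would have destroyed $S'$. If there were none, $S$ is still armed. Otherwise let
$y$ be the largest starting point below $x$ of a front that made a mark with $F$.
All these meetings with $S$ took place by time $y/5$. The mark at $y/2$ is still
there when $S$ arrives at time $y/4$. For by (i) no sweeper removes it, and a front
removing it would have started beyond $x$ and overtaken $S'$. So $S$ is armed again
at time $y/4$ and stays armed.

By (i) and (ii), $S$ survives all encounters before time $D/4$ and destroys the
sweepers it meets. It absorbs the right-moving bullets which come from behind. By
(i) no such bullet is fired between $S$ and $F$, and those fired at the position of
$F$ fly ahead. So $F$ survives too, and the same holds for the mirror images. At
time $D/4$ the sweepers of the two seeds meet on the mark left by their fronts,
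become armed, and destroy each other. Thus no sweeper reaches a seed.

Now take a left-moving front which started at $y\le D$ and passed $F$. By time $y/4$
its mark is hit by $S$ or by another left-moving front, and either of them fires a
bullet to the left. No left-moving sweeper lies between this bullet and our front:
those it overtook are destroyed, and those which started behind it have not passed
$y/2$. The front is therefore destroyed by time $5y/18$, before it could reach 0 at
time $y/3$. By symmetry no front reaches a seed, and $T=\infty$.

It follows that a node at distance $i>0$ from the nearest seed is visited by a
sweeper at time $i/2$ and never afterwards. In a clean start, this node is blank at
time $t$ whenever $i>t$. Suppose that the two evolutions agree at time $t$ for
$i\le2t$. After the first blanking they agree for $i\le2t+2$. After the program
step they agree for $i\le2t+1$, and after the second blanking for $i\le2t+2$. The
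lemma follows by induction. \done

How can all this be done with two states and without a preferred direction? We run
$|G|$ copies of the system, one for each orientation, and store them in well
separated blocks of spins. We describe the copy belonging to the identity. The copy
$g\in G$ is obtained by applying $g$ to the whole description.

We first need a local way of creating nodes, similar to the marker construction of
symbolic dynamics \cite{krieger}. Call a set \emph{separated} if its points are at
least $N$ apart. To \emph{spread} a separated set $Z$ by $R$, run through the
vectors $|u|\le R$ in a fixed order. For each $u$, add those points of $Z+u$ which
are at least $N$ away from all points already present. Since $Z+u$ is separated,
the set stays separated. Afterwards every site within $R$ of $Z$ is less than $N$
from the new set, so no point can ever be added there again. For $R>N$, repeated
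spreading of a non-empty set therefore converges to a maximal separated set. After
$t$ steps the limit is attained within distance $t(R-N)$ of $Z$.

The state of a copy consists of a separated set of nodes in each row, their states
and registers, and a separated set of \emph{hosts} in $\Z^d$. Every node is less
than $N$ from some host, and the lexicographically first such host \emph{owns} it.
In one step we spread the nodes by $100N$ within each row, making the new ones
empty, and we spread the hosts by $200N$. Every node then has an owner again. Next
we apply the automaton of Lemma 2 to the program of Lemma 1, and update the
registers. Nodes of a row count as neighbours if they are less than $2N$ apart.
Missing nodes count as empty, and a register with no node to copy from within
distance $2N$ gets a default value.

After the spreading, every non-empty node has its 20 final neighbours on each side.
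The states therefore evolve exactly as they would on the final chains, with the
same register values.

Next we place the blocks. Let $\ell$ be a large odd number, and put
\[
J=2|G|,\qquad v_j=5\ell\,2^j(1,2,\dots,d)\quad(1\le j\le J),\qquad
N=40\,d\,2^J\ell .
\]
A host $y$ of copy $g$ has the \emph{places} $y+gv_j$, all within $N/8$ of it. It
uses the first place which is more than $2\ell$ away from all places of all other
hosts of all copies.

Such a place exists. A host which obstructs a place of $y$ is less than $N/2$ from
$y$. So it belongs to a copy $g'\ne g$, and each copy has at most one such host.
Suppose that its places $i,i'$ obstruct the places $j\ne j'$. The vector
$g(v_j-v_{j'})-g'(v_i-v_{i'})$ has length at most $4\ell$ and lies in $5\ell\Z^d$,
so it vanishes. This forces $g'=-g$ and $2^j+2^i=2^{j'}+2^{i'}$, and hence $j'=i$.
Since $j$ determines $i$, each other copy obstructs at most two places. Fewer than
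$J$ places are obstructed in all.

Around its place the host writes a \emph{record}, a cube of side $\ell$ whose
corners carry ones. In the central cube of side $2d+1$ there is a single one, at
offset $g(1,\dots,d)$, which identifies the copy. A data zone lists $j$ and the
positions, states and registers of the owned nodes, with each bit followed by its
complement. Seed states have no code. A further zone contains a one for each lit
node that the host owns. All other spins of the lattice are 0.

A host owns at most $2(2N)^{d-1}$ nodes. By Lemmas 1 and 2, the zones need
$O(N^{d-1}\log N)=o(\ell^d)$ sites, so they fit when $\ell$ is large. The number of
ones in a record is a constant $W$ plus the number of lit nodes of its host.

We must also say how an arbitrary configuration of spins is read. A record is any
cube of side $\ell$ with a correctly formed pattern, surrounded by zeros up to
distance $\ell$. In each copy we discard the records whose host is less than $N$
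from the host of another record. We then discard the listed nodes which are less
than $N$ from another listed node of the same row. A \emph{seed cube} is a cube of
side 5 whose corners carry ones, surrounded by zeros up to distance $4N$. Its
centre $x$ is added to each copy $g$ as a host and as a seed, with
$\eta=\sigma_x$ and $\xi=\sigma_{x+g\be_1}$.

Corners cannot lie in a margin of zeros. Hence two seed cubes are more than $4N$
apart, and a seed cube is more than $4N-\ell$ from any record. Adding the seeds
thus keeps hosts and nodes separated.

One step of our two-state CA reads the copies, advances each of them, and writes
the new records. Every operation has finite range. An element of $G$ merely permutes
the copies, so the rule is isotropic. Written records are more than $\ell$ apart. A
cube of side $\ell$ with ones at its corners is then one of these records, and there
is no seed cube. From time 1 on, reading therefore returns exactly what was written,
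and each copy evolves on its own.

{\it Proof of Theorem 1.} Changing the inner $3^d$ spins of a seed cube neither
creates nor destroys a seed cube or a record, because of the distances just found.
Given all other spins, the inner spins of the seed cubes are thus independent, each
equal to 1 with probability $p$. The final chains do not depend on them. So, given
the arrangement, the bits $\eta$ have the law required in Lemma 1.

Sites $8N+5$ apart in a row are seeds with $\xi=1$ independently, each with
probability at least $\exp(-CN^d)$, where $C$ depends only on $I$ and $d$. Almost
surely every row has infinitely many seeds in both directions. The cube $|x|\le4^k$
has $2^{O(k)}$ sites. A given stretch violates (G1) with probability at most
$\exp(-c''k^2)$, where $c''>0$, and a given progression violates (G2) with
probability at most $p^{k^2}$. In case (b) we take $\ell$ so large that
$\exp(-CN^2)/(8N+5)\ge32\cdot2^{-N^3}$. Chernoff's bound then applies to (G3).
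Hence the arrangement is $k$-good with probability $1-o(1)$, uniformly on $I$.

On a $k$-good arrangement, all nodes with $|x|\le\frac344^k$ exist and are within
$2t$ of a seed once $t\ge k^2$. By Lemma 2 their program states are those of a clean
start with the actual register values. For large $k$, the registers therefore obey
their intended rule in the cube $|x|\le4^k/2$ from time $2^{k-1}$ on, and Lemma 1
applies.

Let $h(p)$ and $\rho(p)$ be the probabilities that the origin eventually becomes a
host, respectively a node, of one copy. They are locally uniform limits of
polynomials and so are continuous. Also $\rho(p)\ge1/(2N)$. Counting the ones in the
records, and using translation invariance and (\ref{lit}), we find
\[
m_t(p)=|G|\Bigl[W\,h(p)+\rho(p)\bigl(\tfrac14+\kappa f(t\,w(p))\bigr)\Bigr]+o(1).
\]
This is (\ref{main}) with $b(p)=|G|\,\kappa\,\rho(p)>0$. \done

We can now come back to the question whether a quasiperiodic magnetization is a
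collective effect. For $f(\theta)=\cos2\pi\theta$, the deviation $x_t=m_t-a$ in our
automata obeys
\[
x_{t+1}=2\cos(2\pi w)\,x_t-x_{t-1}+o(1).
\]
Both features reported in \cite{hh} are then present: the time sequence is
reproducible, and it closes on a few variables. But they do not imply that the
subsystems are independent. An isolated deterministic subsystem of side $L$ has
finitely many states. The mean over any collection of such subsystems is eventually
periodic, and cannot satisfy (\ref{main}) with non-constant $f$ and irrational $w$.
If $w$ varies with $p$, more is true. The function $m_t(p)$ then makes at least of
order $t$ full swings over an interval of $p$. By (\ref{deriv}) with $V=L^d$,
isolated subsystems can follow it at time $t$ only if $L$ is at least of order
$t^{2/d}$. The size of the cooperating regions must grow without bound.

Our rules have a very large range and a small amplitude, and they are not
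totalistic. We do not claim that they withstand external noise, so they do not
contradict the arguments of \cite{bennett,gmsb} for generic noisy systems. We have
not decided whether the exponent $2/d$ itself is attained for $d\ge3$, nor whether
rule 33 oscillates for ever. If it does so in the sense of Theorem 2, its winding
number is H\"older continuous with exponent $2/3$ in the initial magnetization.

\end{document}
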